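\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Map}{\mathsf M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\oD}{\overline\Delta}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Cdy}{Cdy}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{A short proof of the convergence of uniform triangulations\\ under the Cardy embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
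\maketitle

\begin{abstract}
Holden and Sun proved that a large Boltzmann triangulation, placed in an equilateral triangle according to its percolation crossing probabilities, converges to the $\sqrt{8/3}$-Liouville quantum gravity disk. The convergence holds jointly for the metric, the area measure and the boundary measure. The hard step is to pass from the annealed scaling limit of percolation to the quenched one. We give a short proof of this step, valid for arbitrary random triangulations, and deduce their theorem. The proof reverses the colors in some cells of a fixed grid. It needs no pivotal measures, no dynamical percolation and no sharp estimates on the Fourier spectrum.
\end{abstract}

\section{Introduction}

A large uniform planar map has two continuum descriptions. As a metric space it is close to a Brownian surface \cite{LG13,Mie13,BM17,AHS20}. As a surface with a conformal structure it should be close to Liouville quantum gravity (LQG) with parameter $\sqrt{8/3}$ \cite{DS11}. Miller and Sheffield showed that the two limiting objects determine each other \cite{MS21a,MS21b}. Their result does not say how to read the conformal structure off the discrete map.

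Holden and Sun \cite{HS23} answered this question for triangulations, using an embedding modeled on Smirnov's proof of Cardy's formula \cite{Smi01}. They start from the joint scaling limit of the map and one percolation configuration \cite{GHS21}. Most of their paper, together with several companion papers, goes into showing that percolation has the same limit when the map is held fixed. We start from the same place and reach their main theorem by a much shorter route.

\subsection{The Cardy embedding}

Let $\Delta=\{(z_a,z_b,z_c)\in(0,1)^3: z_a+z_b+z_c=1\}$. Its corners, in counterclockwise order, are $\hat a=(1,0,0)$, $\hat b=(0,1,0)$ and $\hat c=(0,0,1)$. The closed sides opposite to them are $S_a,S_b,S_c$.

By a \emph{triangulation of a polygon} we mean a rooted planar map $M$ whose root face is bounded by a simple cycle and whose other faces are triangles. Multiple edges are allowed and self-loops are not. Its vertex set is $\cV(M)$. Under the measure $\Ber_M$, the inner vertices are colored red or blue by independent fair coins.

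Three distinct boundary edges $a,b,c$ in counterclockwise order split the boundary vertices into three arcs $(a,b)$, $(b,c)$ and $(c,a)$. An \emph{$a$-path} is a simple path from $(c,a)$ to $(a,b)$ whose other vertices are inner and blue. Its \emph{region} is the closed part of $M$ between the path and the piece of the boundary containing $a$. If the path is the edge $a$, the region is that edge. For a vertex or an edge $x$, let $E_a(x)$ be the event that $x$ lies in the region of some $a$-path. Permuting $a,b,c$ cyclically gives $E_b(x)$ and $E_c(x)$.

\begin{definition}[\cite{HS23}]
The \emph{Cardy embedding} $\Cdy_M:\cV(M)\to\oD$ sends $v$ to the vector
\[
\big(\Ber_M[E_a(v)],\ \Ber_M[E_b(v)],\ \Ber_M[E_c(v)]\big)
\]
divided by the sum of its coordinates. (The sum is at least $1$, by Lemma~\ref{lem:sum}.)
\end{definition}

\subsection{Main result}

Take integers $\ell^n\ge3$ with $\ell^n/\sqrt{3n}\to1$. Sample a triangulation $\Map^n$ of the $\ell^n$-gon with probability proportional to $(2/27)^{\#\cV(\Map^n)}$. Let $a^n$ be its root edge. Choose boundary edges $b^n,c^n$ uniformly among the pairs for which $a^n,b^n,c^n$ are distinct and counterclockwise, and let $\Cdy^n$ be the resulting Cardy embedding.

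Let $d^n$ be the graph distance multiplied by $(3n/4)^{-1/4}$. Let $\mu^n$ give mass $1/(2n)$ to each vertex, and let $\xi^n$ give mass $1/\ell^n$ to each boundary vertex. Denote by $\mu^n_\Delta$ and $\xi^n_\Delta$ their pushforwards under $\Cdy^n$. For $x\in\oD$, let $\mathfrak v(x)$ be a vertex minimizing $|\Cdy^n(v)-x|$, and put $d^n_\Delta(x,y)=d^n(\mathfrak v(x),\mathfrak v(y))$.

For the limit, take the $\sqrt{8/3}$-LQG disk with unit boundary length and a root on its boundary. Sample two more points from its boundary measure, and map the disk conformally to $\Delta$ so that the root goes to $\hat a$ and the two points go to the other corners. Call the resulting field $h_\Delta$. Let $d_\Delta,\mu_\Delta,\xi_\Delta$ be its metric, area measure and boundary measure, normalized so that they form the free Brownian disk with unit perimeter \cite{MS21a}.

\begin{theorem}[{\cite[Theorem 1.3]{HS23}}]\label{thm:main}
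As $n\to\infty$, the triple $(d^n_\Delta,\mu^n_\Delta,\xi^n_\Delta)$ converges in law to $(d_\Delta,\mu_\Delta,\xi_\Delta)$. The topology is uniform convergence on $\oD\times\oD$ for the metric and the Prokhorov topology for the two measures.
\end{theorem}

\subsection{Quenched scaling limits of site percolation}

The proof also gives the limit of the crossing probability between two boundary arcs. Choose a uniform edge on $(c^n,a^n)$ and let $v^n$ be its endpoint nearer to $a^n$. Let $\mathbf v$ be sampled from the normalized restriction of $\xi_\Delta$ to $S_b$.

\begin{theorem}[{\cite[Theorem 1.4]{HS23}}]\label{thm:crossing}
The random variable $\Ber_{\Map^n}[E_{a^n}(v^n)]$ converges in law to the first coordinate of $\mathbf v$.
\end{theorem}

Both theorems come from a general statement in which the law of the triangulation plays no role. Given a coloring $\omega$ of the inner vertices of $M$, color the boundary blue. The interfaces between the two colors form a collection $\Upsilon(\omega)$ of loops in the dual map, which we orient with red on the left. Given any map $\phi:\cV(M)\to\oD$, draw each loop as the closed polygon through the points $(\phi(u)+\phi(v))/2$, where $uv$ runs over the edges that the loop crosses. Call the result $\phi(\Upsilon(\omega))$.

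Section~\ref{sec:pre} defines the space $\cL$ of loop ensembles, the conformal loop ensemble $\CLE_6$ in $\Delta$, and the $\sigma$-algebra $\cC$ generated by its crossing events. For $A\in\cC$ we write $\P[A]$ for its $\CLE_6$ probability.

\begin{theorem}[Annealed implies quenched]\label{thm:quenched}
Let $M_n$ be random triangulations of polygons and let $\phi_n:\cV(M_n)\to\oD$ be random maps. Given $(M_n,\phi_n)$, let $\omega^n$ have law $\Ber_{M_n}$, and put $\Gamma^n=\phi_n(\Upsilon(\omega^n))$. Assume the following.
\begin{enumerate}
\item[(i)] The maximum of $|\phi_n(u)-\phi_n(v)|$ over edges $uv$ tends to $0$ in probability, and so does the maximum of $\operatorname{dist}(\phi_n(v),\partial\Delta)$ over boundary vertices $v$.
\item[(ii)] $\Gamma^n$ converges in law to $\CLE_6$.
\end{enumerate}
If an open set $O\subset\cL$ contains an event $A\in\cC$, then for every $\eta>0$,
\[
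\P\Big[\,\Ber_{M_n}[\Gamma^n\in O]\ge\P[A]-\eta\,\Big]\longrightarrow1 .
\]
\end{theorem}

\subsection{Outline of the proof}

Cut $\Delta$ into $m^2$ equal triangular cells. Choose some of the cells and reverse the colors of all inner vertices mapped into them. These \emph{flips} have three properties.
\begin{enumerate}
\item They preserve $\Ber_M$ exactly, for every triangulation $M$.
\item Their effect on crossing events in the scaling limit is the same as on the triangular lattice. Indeed, inside a cell a flip only reverses the direction of the interfaces, and by a theorem of Schramm and Smirnov \cite{SS11} the crossings inside the cells determine all crossings.
\item On the triangular lattice, the average of a crossing indicator over all flips is nearly constant when $m$ is large. This follows from Harris' inequality and an exploration argument (Section~\ref{sec:lattice}).
\end{enumerate}
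By the first property, we may average an event over all flips without changing its quenched probability. By the other two, this average is nearly deterministic. This proves Theorem~\ref{thm:quenched}.

To deduce Theorem~\ref{thm:main}, we construct approximate isometries $\phi_n$ from $\Map^n$ to the LQG disk which do not depend on the colors. Theorem~\ref{thm:quenched} then bounds each of the three crossing probabilities at $v$ from below by the corresponding coordinate of $\phi_n(v)$. An exact identity says that the three probabilities at an edge add up to one, and this gives matching upper bounds. Hence $\Cdy^n$ is uniformly close to $\phi_n$.

\subsection{Related works and outlook}

The plan of comparing $\Cdy^n$ with an auxiliary embedding comes from \cite{HS23}. So does the idea of using an operation on colorings that preserves the quenched law and becomes ergodic in the limit. In \cite{HS23} the operation is dynamical percolation at pivotal points. Controlling its limit requires the pivotal measure on random maps, its identification with a Gaussian multiplicative chaos over a Minkowski content (building on \cite{HLLS22,HLS22}), and the mixing of Liouville dynamical percolation \cite{GHSS21}, which rests on \cite{GPS10,GPS13,GPS18}. None of this is used here, and no result proved in \cite{HS23} is used. Our only inputs on random maps and LQG are Theorems~\ref{thm:GHS} and~\ref{thm:MS} below, both of which are inputs to \cite{HS23} as well.

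Our variance bound, Lemma~\ref{lem:flip}, is modeled on the work of Ahlberg, Griffiths, Morris and Tassion on Voronoi percolation \cite{AGMT16}. They bound the effect of resampling a piece of the environment by the effect of changing a color. Here the role of the environment is played by the lattice configuration modulo flips. The second half of the lemma is the revealment inequality of Schramm and Steif \cite{SSt10}, applied to blocks. The exploration that we feed into it goes back to \cite{BKS99}.

The identity in Lemma~\ref{lem:sum} and its proof are due to Khristoforov and Smirnov \cite{KS21}; the existence of such an identity is also remarked on in \cite{HS23}. That loops determine crossings is known from \cite{CN06} and \cite[Section 2.3]{GPS13}. We need a local form of this fact and include a proof. Recent preprints such as \cite{Hol26,HY26,HWWM26} treat other embeddings of random planar maps. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

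Holden and Sun also show that $\cC$ is the full $\sigma$-algebra of $\CLE_6$ \cite[Theorem 6.10]{HS23}. We neither need nor reprove this. Combined with it, Theorem~\ref{thm:quenched} says that the whole quenched law of $\Gamma^n$ converges in probability, which recovers their result on several independent percolations \cite[Theorem 1.6]{HS23}.

\subsection*{Structure of the paper}

Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:flips} proves Theorem~\ref{thm:quenched}, and Section~\ref{sec:cardy} proves Theorems~\ref{thm:main} and~\ref{thm:crossing}. Three statements that concern only the triangular lattice and its scaling limit are postponed. Lemmas~\ref{lem:local} and~\ref{lem:events} are proved in Section~\ref{sec:cle}, and Proposition~\ref{prop:ergodic} in Section~\ref{sec:lattice}.

\section{Preliminaries}\label{sec:pre}

\subsection{Loop ensembles}

The distance between two oriented loops, or two oriented paths, is the infimum of their uniform distance over orientation-preserving reparametrizations. Curves at distance zero are identified. Let $\cL$ be the Polish space of compact sets of loops in $\oD$ that contain all constant loops, with the Hausdorff metric. We tacitly add the constant loops to every discrete ensemble.

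An \emph{arc} of $\Gamma\in\cL$ is the restriction of one of its loops to a closed interval of at most one turn. By compactness, if $\Gamma_k\to\Gamma$ in $\cL$, then
\begin{equation}\label{eq:arcs}
\parbox{0.82\textwidth}{every arc of $\Gamma$ is a limit of arcs of $\Gamma_k$, and every sequence of arcs of $\Gamma_k$ has a subsequence converging to an arc of $\Gamma$.}
\end{equation}

\subsection{The annealed limit and $\sqrt{8/3}$-Liouville quantum gravity}

Let $\beta^n$ be the curve on $[0,1]$ that traces the boundary of $\Map^n$ clockwise at constant speed from the root. Let $t^n_b,t^n_c$ be the times at which it reaches $b^n,c^n$. Similarly, let $\beta$ trace $\partial\Delta$ clockwise from $\hat a$ at unit $\xi_\Delta$-speed, reaching $\hat b,\hat c$ at times $t_b,t_c$.

The GHPUL distance compares two compact metric spaces, each carrying a measure, a curve and a loop ensemble. One embeds both spaces isometrically in a third and adds four distances: Hausdorff for the spaces, Prokhorov for the measures, uniform for the curves, and Hausdorff for the loop ensembles. One then takes the infimum over embeddings. Omitting the loops gives the GHPU distance.

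\begin{theorem}[{\cite[Section 1.3]{GHS21}}]\label{thm:GHS}
Given $\Map^n$, let $\omega^n$ have law $\Ber_{\Map^n}$. Then
\[
(\Map^n,d^n,\mu^n,\beta^n,\Upsilon(\omega^n))\longrightarrow(\oD,d_\Delta,\mu_\Delta,\beta,\Gamma)
\]
in law for the GHPUL distance, where $\Gamma$ is a $\CLE_6$ independent of $h_\Delta$.
\end{theorem}

The times $(t^n_b,t^n_c)$ are sampled independently of the colored map, so they converge jointly with it to $(t_b,t_c)$.

\begin{theorem}[{\cite{MS21a}, \cite[Theorem 1.4]{MS21b}}]\label{thm:MS}
Almost surely $d_\Delta$ induces the Euclidean topology on $\oD$. The field $h_\Delta$ is almost surely a measurable function of $(t_b,t_c)$ and the isometry class of $(\oD,d_\Delta,\mu_\Delta,\beta)$.
\end{theorem}

In \cite{MS21b} the embedding is determined up to a conformal map. The three marked points remove this freedom.

\subsection{Percolation on the triangular lattice and CLE$_6$}

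A \emph{topological quad} is a homeomorphism from $[0,1]^2$ into the plane. We identify it with its image, whose sides $\partial_1,\dots,\partial_4$ are labeled counterclockwise. A path \emph{crosses} it if the path stays in it and joins $\partial_1$ and $\partial_3$.

A \emph{quad} is a topological quad $Q\subset\oD$ that is a polygon with edges parallel to the sides of $\Delta$, and whose vertices and four marked points are rational. It is \emph{interior} if $Q\subset\Delta$. Up to parametrization there are countably many quads. Interior quads are dense, for the uniform distance, among the topological quads in $\oD$.

Let $\delta\to0$ along a sequence. Take a triangular lattice of mesh $\delta$ with edges parallel to the sides of $\Delta$, and represent its sites by hexagons. We translate the lattice so that the hexagons are in general position with respect to all quads. Let $\omega^\delta$ be a uniform red and blue coloring of the hexagons. Let $\chi^\delta_Q$ be the indicator that a red path crosses $Q$. Let $\Gamma^\delta\in\cL$ consist of the interfaces, with red on the left, after all hexagons not contained in $\Delta$ have been recolored blue.

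Besides Harris' inequality and the Russo--Seymour--Welsh (RSW) theorem, we use the following results.

\begin{enumerate}
\item[(P1)] \emph{Loops} \cite{CN06}. The ensemble $\Gamma^\delta$ converges in law in $\cL$. Its limit is called $\CLE_6$.

\item[(P2)] \emph{Arms} \cite{SW01,Nol08}. There are $C,\alpha>0$ such that, for $\delta\le r\le R$, a monochromatic path crosses a given annulus of radii $r,R$ with probability at most $C(r/R)^\alpha$. In a half-plane bounded by a lattice direction, three paths of alternating colors cross a half-annulus of radii $r,R$ with probability at most $C(r/R)^2$.

\item[(P3)] \emph{Stability} \cite[Lemmas 5.1 and A.1]{SS11}. For every quad $Q$ and $\eta>0$ there is $r>0$ with the following property. For small $\delta$, with probability at least $1-\eta$, either all or none of the topological quads within distance $r$ of $Q$ have a red crossing.

\item[(P4)] \emph{Factorization} \cite[Theorem 1.19]{SS11}. Let $(\chi_Q)$ be a limit in law of $(\chi_Q^\delta)$, indexed by the interior quads. Cut $\Delta$ into open cells by finitely many line segments. Then each $\chi_Q$ is almost surely a measurable function of the variables $\chi_{Q'}$ for which $Q'$ lies in a single cell.

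\item[(P5)] \emph{The Cardy--Smirnov formula} \cite{Smi01,CN07}, \cite[Proposition 1]{Dub03}. With a red boundary along $S_a$ and a blue boundary elsewhere, the interface from $\hat b$ to $\hat c$ converges in law, as a curve, to an $\SLE_6$ curve $\gamma$. For $z\in\oD\setminus S_a$, the points $z$ and $\hat a$ lie in the same component of $\oD\setminus\gamma$ with probability $z_a$.
\end{enumerate}

The form of (P4) given here uses two more facts from \cite{SS11}: any dense family of quads generates the $\sigma$-algebra of the scaling limit, and crossing events are continuity sets. In \cite{Dub03} the event in (P5) is that an interior point $z$ is swallowed at the same time as $\hat a$. This is the same event, because $\SLE_6$ has no double point on the boundary. The formula extends to boundary points by continuity, since $\gamma$ almost surely misses any fixed point other than its endpoints.

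The next lemma, proved in Section~\ref{sec:cle}, connects loops and crossings.

\begin{lemma}\label{lem:local}
For each interior quad $Q$ there is a Borel function $\chi_Q:\cL\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] $\chi_Q(\Gamma)$ depends only on the set of arcs of $\Gamma$ contained in $Q$.
\item[(ii)] For $\CLE_6$-almost every $\Gamma$, and every sequence of lattice colorings with $\Gamma^\delta\to\Gamma$, we have $\chi^\delta_Q\to\chi_Q(\Gamma)$.
\end{enumerate}
\end{lemma}

Let $\cC$ be the $\sigma$-algebra on $\cL$ generated by these functions, completed with respect to the law of $\CLE_6$. By (ii), statement (P4) applies to the family $(\chi_Q(\Gamma))$ whenever $\Gamma$ is a $\CLE_6$.

\section{Color flips on random triangulations}\label{sec:flips}

For $m\ge1$, cut $\Delta$ into $m^2$ congruent open triangles, called \emph{cells}, by lines parallel to its sides. Points of $\oD$ on these lines or on $\partial\Delta$ are assigned to an adjacent cell by any fixed rule. Let $\Sigma_m$ be the set of vectors $s=(s_B)$ of signs indexed by the cells, and let $+$ denote the vector with all signs positive.

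\begin{definition}
An \emph{$m$-flip family} is a collection $(\Gamma_s)_{s\in\Sigma_m}$ of random loop ensembles, each with the law of $\CLE_6$, that almost surely has the following property. For each $s$ and each open cell $B$, the arcs of $\Gamma_s$ contained in $B$ are the arcs of $\Gamma_+$ contained in $B$, with their directions reversed if $s_B=-1$.
\end{definition}

The following proposition is proved in Section~\ref{sec:lattice}.

\begin{proposition}\label{prop:ergodic}
Let $F\in L^2(\cC)$. The number
\[
D_m(F)=\Big\|\frac1{|\Sigma_m|}\sum_{s\in\Sigma_m}F(\Gamma_s)-\E F\Big\|_2
\]
is the same for all $m$-flip families, and it tends to $0$ as $m\to\infty$.
\end{proposition}

In the setting of Theorem~\ref{thm:quenched}, obtain $\omega^n_s$ from $\omega^n$ by reversing the color of every inner vertex that $\phi_n$ sends to a cell $B$ with $s_B=-1$. Put $\Gamma^n_s=\phi_n(\Upsilon(\omega^n_s))$. On the lattice, define $\omega^\delta_s$ and $\Gamma^\delta_s$ in the same way, using the centers of the hexagons contained in $\Delta$.

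\begin{lemma}\label{lem:family}
For fixed $m$, the families $(\Gamma^n_s)_s$ are tight and every subsequential limit in law is an $m$-flip family. The same holds for $(\Gamma^\delta_s)_s$.
\end{lemma}

\begin{proof}
Given $(M_n,\phi_n)$, each $\omega^n_s$ has law $\Ber_{M_n}$. Hence each $\Gamma^n_s$ converges in law to $\CLE_6$, and the families are tight. By Skorokhod's theorem we may assume that they converge almost surely along a subsequence, and that assumption (i) of Theorem~\ref{thm:quenched} holds almost surely.

Let $K$ be a compact subset of an open cell $B$. Each segment of a drawn loop comes from a triangle of $M_n$. For large $n$, if the segment meets $K$, then the three vertices of that triangle are inner and are mapped into $B$. Their colors are therefore all kept or all reversed. So $\Gamma^n_s$ and $\Gamma^n_+$ have the same arcs in $K$, reversed if $s_B=-1$. By \eqref{eq:arcs}, the limits have the same arcs in the interior of $K$, with the same rule for directions. Now let $K$ increase to $B$. The lattice case is identical.
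\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Put $p=\P[A]$ and $X_n=\Ber_{M_n}[\Gamma^n\in O]$. Flips preserve $\Ber_{M_n}$, so
\[
X_n=\E\Big[\frac1{|\Sigma_m|}\sum_s\1_O(\Gamma^n_s)\ \Big|\ M_n,\phi_n\Big].
\]
Jensen's inequality gives
\[
\E(p-X_n)_+\le\E\Big(p-\frac1{|\Sigma_m|}\sum_s\1_O(\Gamma^n_s)\Big)_+ .
\]
Since $O$ is open, the integrand on the right is a bounded upper semicontinuous function of $(\Gamma^n_s)_s$. By Lemma~\ref{lem:family} and the inclusion $A\subset O$, there is an $m$-flip family such that
\[
\limsup_{n\to\infty}\E(p-X_n)_+\le\E\Big(p-\frac1{|\Sigma_m|}\sum_s\1_A(\Gamma_s)\Big)_+\le D_m(\1_A).
\]
Let $m\to\infty$ and apply Proposition~\ref{prop:ergodic}.
\end{proof}

\section{Convergence under the Cardy embedding}\label{sec:cardy}

\subsection{An embedding that does not depend on the colors}

In this section $\Map^n$ includes its three marked edges. Suppose it is coupled with $h_\Delta$. For a map $\psi:\cV(\Map^n)\to\oD$, let $\err(\psi)$ be the sum of the Prokhorov distance between $\psi_*\mu^n$ and $\mu_\Delta$ and the four quantities
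\begin{gather*}
\max_{u,v}\big|d^n(u,v)-d_\Delta(\psi(u),\psi(v))\big|,\qquad \sup_{x\in\oD}\min_v d_\Delta(x,\psi(v)),\\
\sup_{t\in[0,1]}d_\Delta\big(\psi(\beta^n(t)),\beta(t)\big),\qquad |t^n_b-t_b|+|t^n_c-t_c|.
\end{gather*}
Here $\beta^n(t)$ is rounded to the nearest vertex.

\begin{lemma}\label{lem:embed}
There is a coupling of $(h_\Delta,\Gamma)$, the pairs $(\Map^n,\omega^n)$, and maps $\phi_n:\cV(\Map^n)\to\oD$ such that
\begin{enumerate}
\item[(i)] given $(\Map^n,\phi_n)$, the coloring $\omega^n$ has law $\Ber_{\Map^n}$;
\item[(ii)] $\err(\phi_n)\to0$ and $\phi_n(\Upsilon(\omega^n))\to\Gamma$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a coupling in which the convergence in Theorem~\ref{thm:GHS}, and that of $(t^n_b,t^n_c)$, is almost sure. Embed $\Map^n$ and $(\oD,d_\Delta)$ almost optimally in a common space, and send each vertex to a nearby rational point of $\oD$. This gives maps $\psi_n$ that satisfy (ii). There are only countably many candidates, so the choice can be made measurable. However, $\psi_n$ may depend on $\omega^n$.

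Let $(h'_n,\phi_n)$ be a sample from the conditional law of $(h_\Delta,\psi_n)$ given $\Map^n$, taken conditionally independently of everything else. Then (i) holds. For (ii), it suffices to show that $\max_v|\phi_n(v)-\psi_n(v)|\to0$ in probability.

The marked isometry classes defined by $h'_n$ and by $h_\Delta$ have the same law. Both are at GHPU distance $o(1)$ from $\Map^n$ in probability, and hence from each other; the same is true of the marked times. By Lusin's theorem, the measurable map given by Theorem~\ref{thm:MS} from the marked class to the pair of continuous functions $(d_\Delta,\beta)$ is uniformly continuous on compact sets of probability arbitrarily close to one. So the metric and boundary curve of $h'_n$ converge uniformly to $d_\Delta$ and $\beta$, in probability.

Pass to a subsequence along which this convergence is almost sure, and along which the error of $\phi_n$ relative to $h'_n$ tends to $0$ almost surely. Every Hausdorff limit point of the sets $\{(\psi_n(v),\phi_n(v)):v\in\cV(\Map^n)\}$ is then the graph of an isometry of $(\oD,d_\Delta)$ that fixes $\partial\Delta$ pointwise. Extended by the identity outside $\Delta$, these isometries form a compact group of homeomorphisms of the sphere. By Ker\'ekj\'art\'o's theorem \cite{Kol06}, such a group is conjugate to a subgroup of $O(3)$. An element of $O(3)$ that fixes an open subset of the sphere pointwise is the identity. So the only limit point is the diagonal, as required.
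\end{proof}

\subsection{Two combinatorial lemmas}

Fix $(M,a,b,c)$ and a coloring $\omega$ of the inner vertices. Let $-\omega$ be the opposite coloring of the inner vertices. Let $G$ be the graph whose nodes are the triangles and the edges of $M$, with each triangle joined to its three sides. If we color $(b,c)$ red and the rest of the boundary blue, the interface from $b$ to $c$ is a simple path $\gamma_a$ in $G$. We write $G\setminus\gamma_a$ for $G$ with the nodes of this path deleted.

\begin{lemma}\label{lem:path}
There is an $a$-path $P_a$ with the following properties.
\begin{enumerate}
\item[(i)] For a vertex or edge $x$, the event $E_a(x)$ holds if and only if $x$ is in the region of $P_a$. For an edge, this is also equivalent to being connected to $a$ in $G\setminus\gamma_a$.
\item[(ii)] Let $w$ be a vertex of $P_a$ and let $I$ be one of the three boundary arcs. Either $w$ is within graph distance $1$ of $I$, or some loop crosses both an edge at $w$ and an edge at a vertex of $I$. The loop belongs to $\Upsilon(\omega)$ if $I=(b,c)$, and to $\Upsilon(-\omega)$ otherwise.
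\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of the region of any $a$-path is entirely blue, so $\gamma_a$ does not enter the region. The triangles and edges of the region form a connected subgraph of $G$. Hence all its edges are connected to $a$ in $G\setminus\gamma_a$.

The blue endpoints of the edges of $\gamma_a$ form a walk from $(a,b)$ to $(c,a)$. Stop this walk at its first visit to $(c,a)$, keep the part after its last visit to $(a,b)$, and erase loops. The result is an $a$-path $P_a$. Each of its edges is a side of a triangle of $\gamma_a$, and that triangle lies outside its region. So a path from $a$ in $G\setminus\gamma_a$ cannot leave the region of $P_a$. This proves (i) for edges. It follows for vertices, because every vertex of a region is an endpoint of an edge of that region.

For (ii), recall that all edges between two given clusters are crossed by the same loop, namely the Jordan curve that separates them. The vertex $w$ is the blue endpoint of an edge $wu$ of $\gamma_a$. Either $u\in(b,c)$, or $u$ belongs to a red cluster of inner vertices adjacent to $(b,c)$. In the second case, color the whole boundary blue. The cluster of $u$ is then adjacent to the boundary cluster both at $w$ and at a vertex of $(b,c)$. This settles the case $I=(b,c)$.

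For the other two arcs we may assume that $P_a$ is not a single edge. Its inner vertices then lie in one red cluster of $-\omega$. The first and last edges of $P_a$ join this cluster to the boundary cluster of $-\omega$. So does $wu$, if $w$ is not an endpoint of $P_a$. All these edges are crossed by one loop.
\end{proof}

Define $P_b$ and $P_c$ by symmetry.

\begin{lemma}[\cite{KS21}]\label{lem:sum}
For every edge $e$ of $M$,
\[
\Ber_M[E_a(e)]+\Ber_M[E_b(e)]+\Ber_M[E_c(e)]=1 .
\]
\end{lemma}

\begin{proof}
If $e\in\{a,b,c\}$, one term is $1$ and the others vanish. Assume otherwise. For an even set $W$ of nodes, let $\Omega(W)$ consist of the sets of edges of $G$ that have odd degree exactly at the nodes of $W$. Since $G$ is connected, each $\Omega(W)$ is a coset of its cycle space, so they all have the same size. Taking interfaces is a bijection from colorings to $\Omega(\{b,c\})$.

An element of $\Omega(\{a,b,c,e\})$ is a disjoint union of cycles and two paths that pair up the four nodes. Fix a simple path $\gamma$ from $b$ to $c$, and count the elements that have $\gamma$ as a component. There are none unless $e$ is connected to $a$ in $G\setminus\gamma$. In that case their number is the size of the cycle space of $G\setminus\gamma$, which is also the number of colorings with $\gamma_a=\gamma$.

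Sum over $\gamma$ and use Lemma~\ref{lem:path}(i). This shows that $\Ber_M[E_a(e)]$ is the fraction of $\Omega(\{a,b,c,e\})$ in which $e$ is paired with $a$. The three such fractions add up to one.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:crossing}}

An \emph{$a$-barrier} is a quad $Q$ formed by the part of $\oD$ between two disjoint crosscuts $\partial_1Q$ and $\partial_3Q$ from $S_b$ to $S_c$, neither of which contains a corner. Then $\oD\setminus Q$ has two components. One contains $S_a$. The other contains $\hat a$ and is denoted by $U(Q)$. Any path in $\oD$ between the two components contains a crossing of $Q$.

We apply Theorem~\ref{thm:quenched} to the two events in the next lemma, which is proved in Section~\ref{sec:cle}. Both are open by \eqref{eq:arcs}.

\begin{lemma}\label{lem:events}
Let $z\in\oD$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There is a finite, possibly empty, family of $a$-barriers $Q_j$ with $z\in U(Q_j)$ such that
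\[
O_1=\{\text{for some $j$, no arc crosses $Q_j$}\}
\]
contains an event in $\cC$ of probability at least $z_a-\eta$.
\item[(ii)] There is $r\in(0,1/10)$ such that
\[
O_2=\big\{\text{no loop meets both $\{w:|w-z|\le r\}$ and $\{w:|w-z|\ge1/3\}$}\big\}
\]
contains an event in $\cC$ of probability at least $1-\eta$.
\end{enumerate}
\end{lemma}

We now work in the coupling of Lemma~\ref{lem:embed}. We write $\Ber$ for $\Ber_{\Map^n}$ and drop the index $n$ from the marked edges.

\begin{proposition}\label{prop:uniform}
For each $i\in\{a,b,c\}$,
\[
\max_{v\in\cV(\Map^n)}\big|\Ber[E_i(v)]-\phi_n(v)_i\big|\longrightarrow0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
By passing to subsequences, we may assume that $\err(\phi_n)\to0$ almost surely. Since $d_\Delta$ induces the Euclidean topology, this has three consequences.
\begin{itemize}
\item The distance between the images of adjacent vertices tends to $0$ uniformly.
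\item The images of the three boundary arcs converge to the corresponding sides of $\Delta$, and the images of the endpoints of $a$ converge to $\hat a$.
\item Let $U\subset\oD$ be connected and relatively open, and let $K\subset U$ be compact. There is a compact $K'\subset U$ such that, for large $n$, any two vertices mapped into $K$ are joined by a path of $\Map^n$ mapped into $K'$.
\end{itemize}
For the third, enlarge $K$ to a connected compact subset of $U$. Join the images of the two vertices by a chain of points of this set, with $d_\Delta$-steps much smaller than its distance to $\oD\setminus U$. Replace each point of the chain by a vertex with a nearby image, and connect consecutive vertices by graph geodesics.

The first two consequences and Lemma~\ref{lem:embed} show that Theorem~\ref{thm:quenched} applies. Fix $z\in\oD$ and $\eta>0$. In the next two steps, $v$ ranges over the vertices mapped into a small deterministic neighborhood $N$ of $z$, and $e$ ranges over the edges at $v$. The bounds hold for all such $v$ and $e$ at once, with probability tending to one.

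\medskip\noindent\textbf{Step 1. A lower bound for edges.}
Take the barriers of Lemma~\ref{lem:events}(i), and let $N$ be compact and contained in every $U(Q_j)$. We claim that, for large $n$, every coloring with $\Gamma^n\in O_1$ satisfies $E_a(e)$.

Suppose that no arc of $\Gamma^n$ crosses $Q_j$. Join an endpoint of $a$ to $v$ by a path mapped into a fixed compact subset of $U(Q_j)$. If this path met $P_a$, then Lemma~\ref{lem:path}(ii) with $I=(b,c)$ would give a loop of $\Gamma^n$ visiting both components of $\oD\setminus Q_j$. That is impossible. So the path, which starts in the region of $P_a$, never meets $P_a$. Hence $v$ and all edges at $v$ lie in that region, which proves the claim.

Theorem~\ref{thm:quenched} and the same argument for $b$ and $c$ now give $\Ber[E_i(e)]\ge z_i-2\eta$ for each $i$. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:edge}
z_i-2\eta\le\Ber[E_i(e)]\le z_i+4\eta .
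\end{equation}

\medskip\noindent\textbf{Step 2. From edges to vertices.}
By Lemma~\ref{lem:path}(i),
\[
E_i(e)\subset E_i(v)\subset E_i(e)\cup\{v\in P_i\}.
\]
Take $r$ from Lemma~\ref{lem:events}(ii), and shrink $N$ so that it lies within distance $\min(r/2,\eta)$ of $z$. Some side of $\Delta$ is at distance more than $2/5$ from $z$. Apply Lemma~\ref{lem:path}(ii) to the corresponding boundary arc. For large $n$, if $v\in P_i$, then the drawn ensemble of $\omega$ or of $-\omega$ lies outside $O_2$. Both colorings have law $\Ber$, so Theorem~\ref{thm:quenched} gives $\Ber[v\in P_i]\le4\eta$.

\medskip
Together with \eqref{eq:edge}, this gives $|\Ber[E_i(v)]-\phi_n(v)_i|\le9\eta$. Finitely many of the neighborhoods $N$ cover $\oD$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coordinates of $\phi_n(v)$ add up to one. So Proposition~\ref{prop:uniform} gives $\max_v|\Cdy^n(v)-\phi_n(v)|\to0$ in probability. Since $d_\Delta$ is uniformly continuous, $\err(\Cdy^n)\to0$ in probability.

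The Prokhorov term of the error gives $\mu^n_\Delta\to\mu_\Delta$. The measures $\xi^n_\Delta$ and $\xi_\Delta$ are the images of Lebesgue measure on $[0,1]$ under $\Cdy^n\circ\beta^n$ and $\beta$, so $\xi^n_\Delta\to\xi_\Delta$. The image of $\Cdy^n$ becomes dense, so $\sup_x|\Cdy^n(\mathfrak v(x))-x|\to0$. Therefore
\[
|d^n_\Delta(x,y)-d_\Delta(x,y)|\le\err(\Cdy^n)+d_\Delta\big(\Cdy^n(\mathfrak v(x)),x\big)+d_\Delta\big(\Cdy^n(\mathfrak v(y)),y\big)
\]
tends to $0$ uniformly in $x$ and $y$. All three limits hold in probability in one coupling, which gives joint convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Let $T$ be uniform on $[0,1]$ and independent of everything else. We can realize $\mathbf v$ as $\beta(Tt_c)$, and $v^n$ as a vertex within a bounded number of boundary steps of $\beta^n(Tt^n_c)$. Then $\phi_n(v^n)\to\mathbf v$ in probability, and Proposition~\ref{prop:uniform} applies.
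\end{proof}

\section{Crossing events of CLE$_6$}\label{sec:cle}

\subsection{Proof of Lemma~\ref{lem:local}}

Write $\partial_k=\partial_kQ$, and let $o$ be the common endpoint of $\partial_1$ and $\partial_2$. Let $H_{13}\subset\cL$ be the event that an arc contained in $Q$ joins $\partial_1$ and $\partial_3$, in either direction. Define $H_{24}$ in the same way.

Measure position on $\partial_2$ by arc length from $o$. Let $p^+$ be the largest position of the final point of an arc in $Q$ running from $\partial_1$ to $\partial_2$. Let $p^-$ be the largest position of the initial point of an arc in $Q$ running from $\partial_2$ to $\partial_1$. The constant loop at $o$ counts in both definitions. By \eqref{eq:arcs}, the events $H_{13}$ and $H_{24}$ are closed, the two maxima are attained, and $p^\pm$ are upper semicontinuous. Define
\[
\chi_Q=\text{the indicator of }\ H_{13}\cup\big(\{p^+>p^-\}\setminus H_{24}\big).
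\]
This function is Borel and satisfies (i). We prove (ii) in three steps.

\medskip\noindent\textbf{Step 1. For small $\delta$, if $p^+(\Gamma^\delta)\ne p^-(\Gamma^\delta)$ then $\chi^\delta_Q=\chi_Q(\Gamma^\delta)$.}
The nonconstant arcs in $Q$ with both endpoints on $\partial Q$ are disjoint simple chords, and they cut $Q$ into faces. The inside of the boundary of each face is lined by a single color. There is a red crossing if and only if a red face touches both $\partial_1$ and $\partial_3$. This is the case on $H_{13}$, and it is not the case on $H_{24}$.

Suppose that neither event holds. Since $p^+\neq p^-$, some chord joins $\partial_1$ and $\partial_2$. Take the one farthest from $o$, and consider the face just beyond it. A chord separating this face from $\partial_3$ or from $\partial_4$ would either join two opposite sides, or join $\partial_1$ and $\partial_2$ farther from $o$. So the face touches all four sides, and there is a red crossing if and only if this face is red. Red lies to the left of each chord. The face is therefore red exactly when our chord runs from $\partial_1$ to $\partial_2$, that is, when $p^+>p^-$.

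\medskip\noindent\textbf{Step 2. Three almost sure properties of $\CLE_6$.}
First, no nonconstant loop passes through a vertex or a marked point of $Q$. This follows from the one-arm bound in (P2).

Second, fix a line $L$ containing an edge of the polygon $Q$. Call two arcs \emph{separate} if they belong to different loops, or if their parameter intervals have disjoint interiors. Then
\begin{equation}\label{eq:touch}
\parbox{0.82\textwidth}{no point of $L\cap\Delta$ is an endpoint of two separate nonconstant arcs lying on the same closed side of $L$.}
\end{equation}
Suppose there is such a point, at distance more than $2R$ from $\partial\Delta$, and that both arcs reach distance $2R$ from it. Use a coupling in which $\Gamma^\delta\to\Gamma$, and shift $L$ away from the arcs by $r\ll R$. For small $\delta$, two disjoint lattice interfaces cross a half-annulus of radii $4r$ and $R$, centered at one of $O(1/r)$ fixed points of the shifted line. They produce three arms of alternating colors. By (P2) this has probability $O(r/R^2)$. Letting $r\to0$ and then $R\to0$ proves \eqref{eq:touch}.

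Third, $\max(p^+,p^-)>0$. Apply RSW in disjoint annuli around $o$. With probability tending to one as $r\to0$, uniformly in small $\delta$, there are both a red and a blue path in $Q$ from $\partial_1$ to $\partial_2$ that stay at distance at least $r$ from $o$. A chord lies between them, so $\max(p^+,p^-)\ge r$ for $\Gamma^\delta$. This bound passes to the limit by upper semicontinuity.

\medskip\noindent\textbf{Step 3. Continuity.}
Let $\Gamma$ have these three properties, and parametrize its nonconstant loops with no interval of constancy. Let $\ell|_{[s,t]}$ be a nonconstant arc in $Q$ with both endpoints on $\partial Q$. Near any point of $\partial Q$ visited by $\ell$, the quad coincides with a half-plane. By \eqref{eq:touch}, $\ell((s,t))$ lies in the interior of $Q$, and $\ell$ is outside $Q$ at times arbitrarily shortly before $s$ and after $t$. So every loop sufficiently close to $\ell$ has an arc in $Q$ whose endpoints lie on $\partial Q$, as close as we wish to $\ell(s)$ and $\ell(t)$. It follows that $p^\pm$ and the indicators of $H_{13}$ and $H_{24}$ are continuous at $\Gamma$.

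If $p^+(\Gamma)=p^-(\Gamma)$, the common value is positive, and the two extremal arcs contradict \eqref{eq:touch}. Hence $p^+\ne p^-$, and $\chi_Q$ is constant, on a neighborhood of $\Gamma$. Step~1 now gives (ii). \qed

\subsection{Proof of Lemma~\ref{lem:events}}

Couple the colorings $\omega^\delta$ so that $\Gamma^\delta\to\Gamma$ almost surely. Let $Q$ be any quad, possibly touching $\partial\Delta$, and approximate it by interior quads. By (P3) and Lemma~\ref{lem:local}, $\chi^\delta_Q$ converges in probability to a $\cC$-measurable function of $\Gamma$, which we again call $\chi_Q$. Moreover,
\begin{equation}\label{eq:implies}
\text{almost surely, if $\chi_Q=0$ then no arc of $\Gamma$ crosses $Q$.}
\end{equation}
Indeed, suppose that an arc crosses $Q$. For small $\delta$, the red hexagons along an approximating arc cross any fixed topological quad that is slightly shorter and wider than $Q$. So \eqref{eq:implies} follows from (P3).

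\medskip\noindent\textbf{Part (i).}
If $z\in S_a$, take the empty family. Otherwise, let $\gamma^\delta$ and $\gamma$ be the interface and its limit in (P5). Suppose that $z$ and $\hat a$ lie in the same component of $\oD\setminus\gamma$. This component does not meet $S_a$. It contains a simple path from $\hat a$ to $z$, which we take to be the boundary segment if $z\in\partial\Delta$, and to lie in $\Delta\cup\{\hat a\}$ otherwise. A thin polygonal neighborhood of this path is a set of the form $U(Q)$ that contains $z$ and whose closure misses $\gamma$.

There are countably many such sets. By (P5), we can choose $U_1,\dots,U_k$ among them such that $\gamma$ misses some $\overline U_j$ with probability more than $z_a-\eta/2$. This is an open condition on the curve, so the same bound holds for $\gamma^\delta$ when $\delta$ is small.

If $\gamma^\delta$ misses $\overline U_j$, then no red path that stays away from $S_b\cup S_c$ joins $U_j$ to $S_a$. Let $Q_j$ be the barrier between the crosscut bounding $U_j$ and a segment parallel and close to $S_a$. Apply (P3) to the quad $\oD\setminus U_j$. If the segment is close enough to $S_a$, then for small $\delta$,
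\[
\P\big[\gamma^\delta\cap\overline U_j=\emptyset,\ \chi^\delta_{Q_j}=1\big]\le\frac{\eta}{2k}.
\]
So the event $\bigcup_j\{\chi_{Q_j}=0\}\in\cC$ has probability at least $z_a-\eta$. By \eqref{eq:implies}, it is contained in $O_1$ after removing a null set.

\medskip\noindent\textbf{Part (ii).}
For small $R$, take two rational hexagons nearly centered at $z$, of radii about $R$ and $2R$. There are at most six quads between them, one of which is crossed by any path in $\oD$ from the inner hexagon to the outer one. If $z\in\Delta$, take the six trapezoids cut from the outer hexagon by the lines through the sides of the inner one. If $z\in\partial\Delta$, take the part of $\oD$ between the two hexagons.

By RSW and Harris' inequality, the probability that $\chi_Q=0$ for all these quads is at least a constant $c>0$ independent of $R$. The events for $R=4^{-j}$ are independent. So with probability at least $1-\eta$, the event occurs for some $j$ in a fixed finite set of large integers. Choose $r$ smaller than all the corresponding scales and apply \eqref{eq:implies}. \qed

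\section{Color flips on the triangular lattice}\label{sec:lattice}

\subsection{A variance bound for increasing functions}

Let $\omega$ be uniform on $\{-1,1\}^V$, where the finite set $V$ is partitioned into blocks. For a function $f$ of $\omega$, let $\sigma_Bf$ be its value after all signs in the block $B$ are reversed. Put
\[
\Pi_B=\frac{I+\sigma_B}2,\qquad \Pi=\prod_B\Pi_B .
\]
Thus $\Pi f$ is the average of $f$ over all flips of blocks.

We say that $f$ has \emph{revealment at most $\theta$} if some randomized algorithm determines $f(\omega)$ by adaptively reading whole blocks, and reads each given block with probability at most $\theta$.

\begin{lemma}\label{lem:flip}
If $f:\{-1,1\}^V\to[0,1]$ is increasing and has revealment at most $\theta$, then for every integer $k\ge1$,
\[
\Var(\Pi f)\le\frac1k+k^2\theta .
\]
\end{lemma}

\begin{proof}
Let $E_B$ denote averaging over the signs in $B$. The operators $E_B$ and $\Pi_B$, over all blocks $B$, are commuting orthogonal projections, and $\Pi_BE_B=E_B$. For a set $S$ of blocks, put
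\[
f_S=\prod_{B\in S}(I-E_B)\prod_{B\notin S}E_B\,f .
\]
Then $f=\sum_Sf_S$ is an orthogonal decomposition, $f_S$ depends only on the blocks in $S$, and $(\Pi f)_S=\Pi f_S$.

\medskip\noindent\textbf{Large sets.}
Fix a block $B$, and put
\[
u=(I-E_B)\prod_{B'\ne B}\Pi_{B'}f .
\]
With the signs outside $B$ held fixed, $u$ is an increasing function of mean zero and $\sigma_Bu$ is a decreasing one. Harris' inequality gives
\[
\|\Pi_Bu\|^2-\|(I-\Pi_B)u\|^2=\E[u\,\sigma_Bu]\le0 .
\]
Here $\Pi_Bu=(I-E_B)\Pi f$ and $(I-\Pi_B)u=R_Bf$, where $R_B=(I-\Pi_B)\prod_{B'\ne B}\Pi_{B'}$. The projections $R_B$ have mutually orthogonal ranges. Summing over $B$, we obtain
\begin{equation}\label{eq:large}
\sum_S|S|\,\|\Pi f_S\|^2=\sum_B\|(I-E_B)\Pi f\|^2\le\sum_B\|R_Bf\|^2\le\|f\|^2\le1 .
\end{equation}

\medskip\noindent\textbf{Small sets.}
This is the argument of \cite{SSt10}. Fix $j\ge1$ and put $g=\sum_{|S|=j}f_S$. Let $J$ be the set of blocks read by the algorithm. Let $\cA$ be the $\sigma$-algebra generated by its random choices and by everything it reads.

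Given $\cA$, the unread blocks are independent and uniform. Viewed as a function of these blocks, $g$ has the components $f_S$ with $|S|=j$ and $S\cap J=\emptyset$. Its other terms involve fewer than $j$ unread blocks, so they are conditionally orthogonal to these components. Therefore
\[
\Var(g\mid\cA)\ge\sum_{|S|=j,\ S\cap J=\emptyset}\|f_S\|^2,
\]
and hence
\[
\|\E[g\mid\cA]\|^2=\|g\|^2-\E\Var(g\mid\cA)\le\sum_{|S|=j}\P[S\cap J\ne\emptyset]\,\|f_S\|^2\le j\theta\|g\|^2 .
\]
Since $f$ is $\cA$-measurable, $\|g\|^2=\E[fg]=\E\big[f\,\E[g\mid\cA]\big]\le\sqrt{j\theta}\,\|g\|$. That is,
\begin{equation}\label{eq:small}
\sum_{|S|=j}\|f_S\|^2\le j\theta .
\end{equation}

\medskip
Finally, $\Var(\Pi f)=\sum_{S\ne\emptyset}\|\Pi f_S\|^2$. By \eqref{eq:large}, the sets with $|S|>k$ contribute at most $1/k$. By \eqref{eq:small} and $\|\Pi f_S\|\le\|f_S\|$, the other sets contribute at most $k^2\theta$.
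\end{proof}

\subsection{Proof of Proposition~\ref{prop:ergodic}}

\noindent\textbf{The value $D_m(F)$ does not depend on the family.}
By (P4), there is a measurable function $\Phi$ such that, for $\CLE_6$-almost every $\Gamma$,
\[
F(\Gamma)=\Phi\big(\chi_Q(\Gamma):\ Q\text{ lies in an open cell}\big).
\]
In a flip family each $\Gamma_s$ is a $\CLE_6$, so this identity holds almost surely for all $\Gamma_s$ at once. Let $Q$ lie in the cell $B$. By Lemma~\ref{lem:local}(i), $\chi_Q(\Gamma_s)$ is the value of $\chi_Q$ at $\Gamma_+$ if $s_B=1$, and at the reversal of $\Gamma_+$ if $s_B=-1$. So $(F(\Gamma_s))_s$ is a fixed measurable function of $\Gamma_+$, and its law is the same for every $m$-flip family.

\medskip\noindent\textbf{Reduction to the lattice.}
The map $F\mapsto D_m(F)$ is a seminorm bounded by $\|F\|_2$, and it vanishes on constants. The constants and the products
\[
F=\chi_{Q_1}\cdots\chi_{Q_q},\qquad Q_1,\dots,Q_q\text{ interior quads},
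\]
span a dense subspace of $L^2(\cC)$. It is therefore enough to show that $D_m(F)\to0$ for such a product.

Put $f^\delta=\chi^\delta_{Q_1}\cdots\chi^\delta_{Q_q}$. For small $\delta$, this is an increasing function of the hexagons contained in $\Delta$, with red counted as $+1$. Group these hexagons into blocks according to their cells. By Lemma~\ref{lem:family} and Skorokhod's theorem, we may assume that $(\Gamma^\delta_s)_s$ converges almost surely to a flip family along a subsequence. Lemma~\ref{lem:local}(ii) gives $f^\delta(\omega^\delta_s)\to F(\Gamma_s)$ for each $s$. Hence, along this subsequence,
\begin{equation}\label{eq:D}
D_m(F)^2=\lim_{\delta\to0}\Var(\Pi f^\delta).
\end{equation}

\medskip\noindent\textbf{Revealment.}
Fix an integer $N$. In each $Q_i$, choose $N$ disjoint crosscuts from $\partial_2Q_i$ to $\partial_4Q_i$. Let $\rho>0$ be such that any two crosscuts of the same quad are at distance more than $3\rho$.

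To determine $\chi^\delta_{Q_i}$, pick one of its crosscuts uniformly at random and read the blocks that meet it. Then keep reading any unread block adjacent to a red hexagon that is already known to be joined to the crosscut by a red path. When this stops, all red clusters meeting the crosscut are known. Any red crossing of $Q_i$ lies in one of them, so $\chi^\delta_{Q_i}$ is determined.

For large $m$ and small $\delta$, each block has diameter at most $2/m<\rho$. It is then within distance $\rho$ of at most one of the $N$ crosscuts. If it is farther than $\rho$ from the chosen crosscut, it is read only if a red path runs from a neighboring hexagon to that crosscut. By (P2), $f^\delta$ has revealment at most
\[
q\big(N^{-1}+C'(m\rho)^{-\alpha}\big)
\]
for an absolute constant $C'$. Lemma~\ref{lem:flip} and \eqref{eq:D} now give
\[
\limsup_{m\to\infty}D_m(F)^2\le\frac1k+\frac{k^2q}N .
\]
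Let $N\to\infty$ and then $k\to\infty$. \qed

\end{document}
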